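\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{mtheo}{Theorem}
\newtheorem{mcoro}[mtheo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cl}[1]{\mathtt{#1}}

\title{Short proofs of two theorems\\ on torsion units in integral group rings\\ of non-solvable groups\footnotetext{\emph{Mathematics Subject Classification.} 16U60, 16S34, 20C05, 20C10\\ \emph{Key words and phrases.} Integral group ring, torsion unit, Zassenhaus Conjecture, Prime Graph Question.}}
\author{Claude}
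\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Abstract.} Bächle and Margolis proved the Zassenhaus Conjecture for $\PSL(2,19)$ and $\PSL(2,23)$, and showed that $\Z M_{10}$ and $\Z\PGL(2,9)$ have no normalized units of order $6$. We give short proofs of both theorems, with no classification of lattices and no computer calculation. An elementary count of Jordan blocks settles the critical units for $\PSL(2,19)$. For $M_{10}$ and $\PGL(2,9)$ the same count produces a vector space over $\F_9$ with $27$ elements.
\end{abstract}

Let $G$ be a finite group and write $\V(\Z G)$ for the group of normalized units of $\Z G$, that is, the units with coefficient sum $1$. Two units are \emph{rationally conjugate} if they are conjugate in the unit group of $\Q G$. We are concerned with the following two problems.

\medskip\noindent\textbf{The Zassenhaus Conjecture (ZC):} Every torsion element of $\V(\Z G)$ is rationally conjugate to an element of $G$.

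\medskip\noindent\textbf{The Prime Graph Question (PQ):} If $p\neq q$ are primes and $pq$ is the order of an element of $\V(\Z G)$, is it also the order of an element of $G$?

\medskip
(ZC) is false in general \cite{EM18}, but it holds for a number of groups $\PSL(2,q)$, see \cite{Her07,MRS,EM22}. Kimmerle and Konovalov reduced (PQ) to almost simple groups \cite{KK}. The standard approach to both problems is the character-theoretic HeLP-method \cite{LP,Her07}. It leaves open units of order $10$ for $\PSL(2,19)$ and units of order $6$ for $M_{10}$ and $\PGL(2,9)$. Building on Hertweck's work on $A_6$ \cite{Her08}, Bächle and Margolis introduced the lattice method and proved the following results \cite{BM17}.

\begin{mtheo}\label{th1}
For $G=\PSL(2,19)$ and $G=\PSL(2,23)$, every torsion element of $\V(\Z G)$ is rationally conjugate to an element of $G$.
\end{mtheo}

\begin{mtheo}\label{th2}
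If $G$ is the Mathieu group $M_{10}$ or $\PGL(2,9)$, then no element of $\V(\Z G)$ has order $6$.
\end{mtheo}

As explained in \cite{BM17}, Theorem~\ref{th2} supplies the cases missing in the work of Kimmerle and Konovalov \cite{KK}, and so gives:

\begin{mcoro}
(PQ) has a positive answer for $G$ whenever the order of each almost simple image of $G$ has at most three prime divisors.
\end{mcoro}

The proof of Theorem~\ref{th1} in \cite{BM17} solves systems of equations for partial augmentations, order by order. It then applies Gudivok's classification of the lattices for a group of prime order over a ramified quadratic extension. Eisele and Margolis \cite{EM22} later treated units of order $2t$ for $\PSL(2,q)$, where $t$ is a prime with $t^2\nmid|G|$. They use their theory of units in blocks of defect $1$, together with the partial augmentations found by del Río and Serrano \cite{dRS}. The proof of Theorem~\ref{th2} in \cite{BM17} takes the partial augmentations from the work of Kimmerle and Konovalov. It relies on a MeatAxe computation and on three Brauer tables, and it ends with a separate argument for each group.

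Here we prove both theorems from one elementary observation, Proposition~\ref{jordan}. For Theorem~\ref{th1}, it shows at once that a certain root of unity is not an eigenvalue of a critical unit in a representation of degree $5$. The partial augmentations of a possible counterexample are never computed. The only result on units of $\Z\PSL(2,p)$ that we quote is Hertweck's Proposition~\ref{hertweck}, which is also the starting point of \cite{BM17}. For Theorem~\ref{th2}, we build all modules from the action of $A_6$ on six points, and a single parity argument covers both groups.

The idea of comparing reductions of lattices is that of \cite{Her08,BM17}. The degrees $18$, $19$, $10$ and $20$ of the characters we compare are also taken from \cite{BM17}. Our parity argument grew out of the use made there of the Frobenius automorphism for $\PGL(2,9)$. Other debts are recorded where they occur.

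\section{From eigenvalue multiplicities to Jordan blocks}

For $x\in G$, the \emph{partial augmentation} $\varepsilon_x(u)$ of $u\in\Z G$ is the sum of the coefficients of $u$ on the conjugacy class of $x$. We use the following standard facts freely.

\begin{lemma}\label{basic}
Let $u\in\V(\Z G)$ have order $n>1$.
\begin{itemize}
\item[a)] The unit $u$ is rationally conjugate to an element of $G$ if and only if $\varepsilon_x(u^d)\geq0$ for all $x\in G$ and all $d\mid n$ \cite[Theorem 2.5]{MRSW}.
\item[b)] We have $\varepsilon_1(u)=0$ (Berman--Higman), and $\varepsilon_x(u)=0$ unless the order of $x$ divides $n$ \cite[Theorem 2.3]{Her07}.
\item[c)] Let $\chi$ be an ordinary character of $G$, or a Brauer character for a prime not dividing $n$. The underlying representation, extended linearly, defines a character of $\langle u\rangle$, again written $\chi$. It satisfies $\chi(u)=\sum_x\varepsilon_x(u)\chi(x)$, where $x$ runs through representatives of the classes of elements of order dividing $n$ \cite[Theorem 3.2]{Her07}.
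\end{itemize}
\end{lemma}

Let $\mu(\xi,u,\chi)$ be the multiplicity of an $n$-th root of unity $\xi$ as an eigenvalue of $u$ in this representation. If $\zeta_n$ is a primitive $n$-th root of unity, Fourier inversion on $\langle u\rangle$ gives the formula of Luthar and Passi \cite{LP}:
\begin{equation}\label{LP}
\mu(\xi,u,\chi)=\frac1n\sum_{d\mid n}\Tr_{\Q(\zeta_n^d)/\Q}\bigl(\chi(u^d)\xi^{-d}\bigr).
\end{equation}

\noindent\textbf{Notation:} Let $t$ be an odd prime, $\langle u\rangle$ a cyclic group of order $2t$, and $\xi$ a primitive $2t$-th root of unity. We embed the algebraic numbers in an algebraic closure of $\Q_t$. Let $K_0$ be a finite unramified extension of $\Q_t$. Write $\mathcal O$ and $R$ for the rings of integers of $K_0$ and $K_0(\xi+\xi^{-1})$. Then $R[\xi]=\mathcal O[\xi]$ is the ring of integers of $K_0(\xi)$, so it is a discrete valuation ring. All these rings have the same residue field $k$, and a bar denotes reduction to $k$.

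For a module $V$ over $\mathcal O\langle u\rangle$, $R\langle u\rangle$ or $k\langle u\rangle$, let $V^-$ be the kernel of $u^t+1$. Since $2$ is invertible, $V\mapsto V^-$ is exact and commutes with reduction. For a finite-dimensional $k\langle u\rangle$-module $V$, put
\[
\gamma(V)=\text{the least number of generators of the $k\langle u\rangle$-module }(u+1)^{t-2}V^- .
\]
In other words, $\gamma(V)$ counts the Jordan blocks of $u$ with eigenvalue $-1$ and size at least $t-1$.

Part b) of the next proposition is well known and is usually deduced from the classification of lattices, see \cite{BM17,CM}. Part a) is a close relative of the easy direction of \cite[Theorem 3.1]{EM22}. Both parts have direct proofs.

\begin{prop}\label{jordan}\mbox{}
\begin{itemize}
\item[a)] If $M$ is an $R\langle u\rangle$-lattice with character $\chi$, then $\gamma(\bar M)\leq\mu(\xi,u,\chi)$.
\item[b)] If $L$ is an $\mathcal O\langle u\rangle$-lattice with character $\chi$, then $\gamma(\bar L)=\mu(\xi,u,\chi)$.
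\end{itemize}
\end{prop}

\begin{proof}
Put $m=\mu(\xi,u,\chi)$.

a) In $R[X]$ write $X^t+1=fh$, where $h=(X-\xi)(X-\xi^{-1})$. The module $f(u)M^-$ is annihilated by $h(u)$. It is therefore a torsion-free, hence free, module over $R[X]/(h)\cong R[\xi]$. Its rank is $m$, because $f(\xi)\neq0$. As $\bar f=(X+1)^{t-2}$, this module maps onto $(u+1)^{t-2}\bar M^-$, which can thus be generated by $m$ elements.

b) In the same way, the quotient $(u+1)L^-$ of $L^-$ is free of rank $m$ over $\mathcal O[\xi]$. So $\bar L^-$ maps onto $\bigl(k[X]/(X+1)^{t-1}\bigr)^m$, with $u$ acting as $X$. Hence $(u+1)^{t-2}\bar L^-$ maps onto $\bigl(k[X]/(X+1)\bigr)^m$, and $\gamma(\bar L)\geq m$. The reverse inequality is a) for $R\otimes_{\mathcal O}L$.
\end{proof}

\section{Applications}

For a representation $\Theta$ we write $\Theta(u)\sim(\alpha_1,\dots,\alpha_r)$ to list the eigenvalues of $\Theta(u)$ with multiplicities. In positive characteristic they are identified with complex roots of unity, as for Brauer characters.

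\subsection{The groups $\PSL(2,19)$ and $\PSL(2,23)$. Proof of Theorem 1.}

In this subsection $G=\PSL(2,p)$ with $p\in\{19,23\}$.

\begin{prop}[Hertweck {\cite[Propositions 6.1, 6.3, 6.4, 6.7]{Her07}}]\label{hertweck}
The order of a torsion unit in $\V(\Z G)$ is the order of an element of $G$. Units of prime order in $\V(\Z G)$ are rationally conjugate to elements of $G$.
\end{prop}

We recall some facts about $G$, see \cite[II, \S8]{Hup}. Its element orders are $p$ and the divisors of $(p\pm1)/2$. So the composite ones are $9$ and $10$ for $p=19$, and $4$, $6$ and $12$ for $p=23$. If $g$ has order $n$ prime to $p$, the elements $g^i$ with $0\leq i\leq n/2$ represent the classes of elements of order dividing $n$, and $g^i$ is conjugate to $g^{-i}$.

Let $\Theta_j$ be the representation of $G$ on the $2j$-th symmetric power of the natural module of $\SL(2,p)$, and let $\varphi_j$ be its Brauer character. For $g$ as above there is a primitive $n$-th root of unity $\zeta$ such that
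\begin{equation}\label{sym}
\Theta_j(g)\sim(1,\zeta^{\pm1},\dots,\zeta^{\pm j})\qquad\text{for all }j\geq 1.
\end{equation}
Every primitive $n$-th root of unity arises in this way from some generator of $\langle g\rangle$. By Lemma~\ref{basic}\,c), the $\varphi_j$ are real on all torsion units $u$ of order prime to $p$. So the list of eigenvalues of $\Theta_j(u)$ is invariant under inversion.

The next lemma treats all composite orders together. The numbers $\lambda_j$ in its proof are borrowed from \cite{MRS}.

\begin{lemma}\label{help}
Let $u\in\V(\Z G)$ have order $n\in\{4,6,9,10,12\}$. Assume that $u^d$ is rationally conjugate to an element of $G$ for each divisor $d>1$ of $n$.
\begin{itemize}
\item[a)] There is $g\in G$ of order $n$ such that $\Theta_1(u)$ and $\Theta_1(g)$ have the same eigenvalues, and $u^d$ is rationally conjugate to $g^d$ for each divisor $d>1$ of $n$.
\item[b)] If $n\neq10$, or if $n=10$ and $\varphi_2(u)=\varphi_2(g)$, then $u$ is rationally conjugate to $g$.
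\end{itemize}
\end{lemma}

\begin{proof}
a) For a divisor $d>1$ of $n$, the matrix $\Theta_1(u^d)$ has the eigenvalues of a group element of order $n/d$. Hence $\Theta_1(u)$ has order $n>2$, and $\Theta_1(u)\sim(s,\zeta,\zeta^{-1})$ with $s=\pm1$.

We claim that $s=1$. If $n\neq4$, then $n$ has an odd divisor $d>1$, and $s=s^d=\det\Theta_1(u^d)=1$. If $n=4$, let $c$ be the partial augmentation of $u=\sum u_xx$ at the involutions. Then
\[
0=\varepsilon_1(u^2)=\sum_xu_xu_{x^{-1}}\equiv c \pmod 2,
\]
so $s=\varphi_1(u)=-c+(1-c)\equiv1\pmod4$. This proves the claim.

Thus $\zeta$ has order $n$, and we choose $g$ satisfying \eqref{sym} for this $\zeta$. Since $\varphi_1$ separates the classes of elements of order dividing $n$, the unit $u^d$ is rationally conjugate to $g^d$.

b) Put $\delta_i=\varepsilon_{g^i}(u)-\varepsilon_{g^i}(g)$ for $0\leq i\leq n/2$, and
\[
\lambda_j=\sum_i\delta_i(\zeta^{ij}+\zeta^{-ij})\qquad(j\in\Z/n\Z).
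\]
By Fourier inversion and Lemma~\ref{basic}\,a), it suffices to show that all $\lambda_j$ vanish. We have
\[
\lambda_0=0,\qquad \sum_{j\in\Z/n\Z}\lambda_j=2n\delta_0=0,\qquad \varphi_j(u)-\varphi_j(g)=\lambda_1+\dots+\lambda_j .
\]
In particular $\lambda_1=0$. Moreover, $\lambda_j$ is a Galois conjugate of $\lambda_{\gcd(j,n)}$.

Let $e$ be the largest proper divisor of $n$. The only $j$ with $\gcd(j,n)=e$ are $\pm e$, and $\lambda_e=\lambda_{-e}$. As the $\lambda_j$ sum to zero, it is enough to prove $\lambda_d=0$ for the divisors $d$ of $n$ with $1<d<e$. For $n=4$ and $n=9$ there is no such divisor. For $n=10$ the only one is $d=2$, and $\lambda_2=0$ by assumption.

Let $n\in\{6,12\}$, and suppose $d$ is the least such divisor with $\lambda_d\neq0$. Then $\varphi_d(u)-\varphi_d(g)=\lambda_d$. This is a rational integer, since $\zeta^d$ has order $3$, $4$ or $6$. By a) and \eqref{LP},
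\[
\mu(\xi,u,\varphi_d)-\mu(\xi,g,\varphi_d)=\frac{\lambda_d}{n}\Tr_{\Q(\zeta)/\Q}(\xi^{-1})=
\begin{cases}\pm\lambda_d/3&\text{if }\xi=\pm1,\\ \lambda_d/6&\text{if $\xi$ has order }6.\end{cases}
\]
The second line shows that $6\mid\lambda_d$. The eigenvalues of $\Theta_d(g)$ are distinct, as $d<n/2$, so the first line gives $|\lambda_d|\leq3$. Hence $\lambda_d=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
We use induction on the order of the unit $u$. By Proposition~\ref{hertweck} and Lemma~\ref{help}, we may assume that $p=19$ and that $u$ has order $10$. Take $g$ as in Lemma~\ref{help} and $\zeta$ as in \eqref{sym}. We have to show that $\varphi_2(u)=\varphi_2(g)$.

Let $\psi$ be the Steinberg character, that is, the permutation character on the projective line minus $1$. The group $G$ also has an irreducible character $\theta$ of degree $18$ with the values below \cite[\S38]{Dor}.
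\[
\begin{array}{c|cccc}
&1&\text{order }19&\text{order $3$ or $9$}&g^i\neq1\\ \hline
\psi&19&0&1&-1\\
\theta&18&-1&0&-\zeta^{2i}-\zeta^{-2i}
\end{array}
\]
We need two well-known properties of $\theta$. Both follow by restriction to a Sylow $19$-subgroup $U$, on which $\theta$ is the sum of the $18$ non-trivial linear characters.

First, $\theta$ occurs exactly once in a character induced from a linear character of $U$. So it has Schur index $1$ over $\Q(\zeta_{19})$ and is realized over $\Q(\zeta_{19},\sqrt5)$.

Second, $\theta$ is irreducible modulo $5$. Indeed, $N_G(U)$ permutes the $18$ linear characters in two orbits of length $9$, which are complex conjugate. Since $\theta$ is real, a reducible reduction would consist of two complex conjugate Brauer characters of degree $9$. Both would have the value $-1$ on the involution $g^5$. This involution would then have the eigenvalue $-1$ five times, hence determinant $-1$, which is impossible in a perfect group.

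Now apply Section~1 with $t=5$, $K_0=\Q_5(\zeta_{19})$ and $\xi=\zeta^3$. Here $R$ is the ring of integers of $K_0(\sqrt5)$. So there are an $RG$-lattice $M$ affording $\theta$ and an $\mathcal OG$-lattice $L$ affording $\psi$. On $5$-regular elements $\psi=1+\theta$, so the composition factors of $\bar L$ are $\bar M$ and the trivial module. Since $u$ acts as $1$ on the latter, $\bar L^-\cong\bar M^-$ as $k\langle u\rangle$-modules. Proposition~\ref{jordan} gives
\begin{equation}\label{ineq}
\mu(\zeta^3,u,\psi)=\gamma(\bar L)=\gamma(\bar M)\leq\mu(\zeta^3,u,\theta).
\end{equation}
On the other hand, the table and \eqref{sym} show that
\[
\theta+\varphi_2=\psi+1+\varphi_1
\]
on $\langle g\rangle$. By Lemma~\ref{basic}\,c), the same identity holds on $\langle u\rangle$. We compare the multiplicities of $\zeta^3$ on its two sides. As $\Theta_1(u)\sim(1,\zeta,\zeta^{-1})$, inequality \eqref{ineq} shows that $\zeta^3$ is not an eigenvalue of $\Theta_2(u)$.

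This determines the eigenvalues of $\Theta_2(u)$. Every fifth root of unity $\omega$ occurs once as an eigenvalue of $\Theta_2(u^2)$, so exactly one of $\pm\omega$ is an eigenvalue of $\Theta_2(u)$. The minus sign occurs twice, because $\Theta_2(u^5)\sim(1,1,1,-1,-1)$. By invariance under inversion, these two eigenvalues are mutually inverse primitive tenth roots of unity. They are not $\zeta^{\pm3}$, so they are $\zeta^{\pm1}$. Therefore $\Theta_2(u)\sim(1,\zeta^{\pm1},\zeta^{\pm2})$, and $\varphi_2(u)=\varphi_2(g)$.
\end{proof}

\subsection{Proof of Theorem 2.}

Let $G$ be $M_{10}$ or $\PGL(2,9)$, and let $N=A_6$ be its subgroup of index $2$. In both cases $G$ has no element of order $6$, and the two classes of elements of order $3$ in $N$ fuse to one class $\cl{3a}$ of $G$. Let $\cl{2a}$ be the class of involutions of $N$. Let $\cl{2b}$ be the set of involutions outside $N$, which is empty for $M_{10}$ and a single class for $\PGL(2,9)$.

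\medskip\noindent\emph{The modules.}
Let $S$ be the $\Z_3N$-lattice of vectors in $\Z_3^6$ with coordinate sum $0$, and put
\[
L_{10}=\Ind_N^GS,\qquad L_{20}=\Ind_N^G\Lambda^2S .
\]
On $1$, $(12)(34)$, $(123)$ and $(123)(456)$, the character of $S$ has the values $5,1,2,-1$, and that of $\Lambda^2S$ has the values $10,-2,1,1$. So $L_{10}$ and $L_{20}$ afford characters with the following values.
\[
\begin{array}{c|rrrr}
&1&\cl{2a}&\cl{3a}&\cl{2b}\\ \hline
\chi_{10}&10&2&1&0\\
\chi_{20}&20&-4&2&0
\end{array}
\]
The reduction $\bar S\subset\F_3^6$ contains the fixed vector $z=(1,\dots,1)$. Put $D=\bar S/\F_3z$. The kernel of $\Lambda^2\bar S\to\Lambda^2D$ is $z\wedge\bar S\cong D$. Inducing to $G$, with $E=\Ind_N^GD$ and $F=\Ind_N^G\Lambda^2D$, we obtain exact sequences
\begin{equation}\label{seq}
0\to\F_3[G/N]\to\bar L_{10}\to E\to0,\qquad 0\to E\to\bar L_{20}\to F\to0 .
\end{equation}

\begin{lemma}\label{hodge}
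The $\F_3G$-module structure of $F$ extends to an $\F_9G$-module structure.
\end{lemma}

\begin{proof}
It suffices to find an $N$-endomorphism of $\Lambda^2D$ with square $-1$. The Hodge star operator is one. In detail, the standard scalar product induces an $N$-invariant form on $D$. The images $v_1,\dots,v_4$ of
\[
(1,-1,0,0,0,0),\quad(0,0,1,-1,0,0),\quad(0,0,0,0,1,-1),\quad(1,1,-1,-1,0,0)
\]
form an orthogonal basis, with $q_i=\langle v_i,v_i\rangle$ equal to $-1,-1,-1,1$. Using the induced form on $\Lambda^2D$, define $*$ by
\[
x\wedge *y=\langle x,y\rangle\,v_1\wedge v_2\wedge v_3\wedge v_4\qquad(x,y\in\Lambda^2D).
\]
The perfect group $N$ acts on $D$ by isometries of determinant $1$, so it commutes with $*$. If $(i,j,l,m)$ is an even permutation of $(1,2,3,4)$, then so is $(l,m,i,j)$, and $*(v_i\wedge v_j)=q_iq_j\,v_l\wedge v_m$. Hence $*^2=q_1q_2q_3q_4=-1$.
\end{proof}

\noindent\emph{The eigenvalues.}
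Suppose that $u\in\V(\Z G)$ has order $6$. Put $a=\varepsilon_{\cl{3a}}(u)$ and $b=\varepsilon_{\cl{2b}}(u)$, so that $\varepsilon_{\cl{2a}}(u)=1-a-b$. The non-trivial linear character of $G/N$ takes the same value $1-2b=\pm1$ on $u$ and on $u^3$. Hence $b\in\{0,1\}$, $\varepsilon_{\cl{2b}}(u^3)=b$ and $\varepsilon_{\cl{2a}}(u^3)=1-b$. Also $\varepsilon_{\cl{3a}}(u^2)=1$. We obtain the following values.
\[
\begin{array}{c|ccc}
&u&u^2&u^3\\ \hline
\chi_{10}&2(1-b)-a&1&2(1-b)\\
\chi_{20}&6a-4(1-b)&2&-4(1-b)
\end{array}
\]
Let $\xi$ be a primitive sixth root of unity. By \eqref{LP},
\[
\mu(\xi,u,\chi_{10})=\frac{9-a}{6},\qquad \mu(\pm1,u,\chi_{20})=4\pm2(a+b-1).
\]
Thus $a\equiv3\pmod6$ and $|a+b-1|\leq2$, which forces $a=3$ and $b=0$. Consequently
\[
\mu(\xi,u,\chi_{10})=1,\qquad\mu(-1,u,\chi_{20})=0 .
\]
The values at $u^3$ show that $L_{10}^-$ and $L_{20}^-$ have ranks $4$ and $12$. So $\mu(\xi,u,\chi_{20})=6$.

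\medskip\noindent\emph{The contradiction.}
We apply Proposition~\ref{jordan}\,b) with $t=3$ and $\mathcal O=\Z_3$. Put $T=u+1$. On $L_{20}^-$ we have $u^2-u+1=0$, so $T^2=0$ on $\bar L_{20}^-$ and on its submodule $E^-$. For these two modules, $\gamma$ is therefore just the rank of $T$.

On the $12$-dimensional space $\bar L_{20}^-$ this rank is $6$. Hence the image $W$ of $T$ on this space equals the kernel of $T$.

Since $b=0$, the unit $u$ acts trivially on $\F_3[G/N]$. The first sequence in \eqref{seq} then gives $E^-\cong\bar L_{10}^-$. So $E^-$ has dimension $4$ and $T$ has rank $1$ on it. Thus $W\cap E^-$, the kernel of $T$ on $E^-$, has dimension $3$.

The second sequence in \eqref{seq} now gives
\[
\dim_{\F_3}TF^-=\dim_{\F_3}W/(W\cap E^-)=6-3=3 .
\]
But $u$ acts $\F_9$-linearly on $F$ by Lemma~\ref{hodge}. So $TF^-$ is a vector space over $\F_9$, and its dimension over $\F_3$ is even. This contradiction proves Theorem~\ref{th2}.\hfill$\Box$

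\end{document}
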